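\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}
\pagestyle{plain}

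\title{Drinfeld polynomials and the vertex algebra commutant problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linshaw, Schwarz and Song found strong generators and relations for commutants of classical affine vertex algebras in $\beta\gamma$-systems, $bc$-systems and $bc\beta\gamma$-systems. We give a short proof of their theorem, including the invariant theory of arc spaces on which it rests. For $\SL_n$ and $\Sp_{2n}$ the main step is an induction on the leading term of a multilinear invariant. It uses a factorization of a $2\times2$ matrix, and the fact that adjoining a root of a separable polynomial creates no nilpotents. Neither the slice theorem nor standard monomial theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

The fields of a vertex algebra $\cV$ that commute with a subalgebra $\cA$ form the \emph{commutant} $\Com(\cA,\cV)$ \cite{FZ}. When $\cA$ is generated by currents for a Lie algebra $\fg$, this is the space of invariants $\cV^{\fg[t]}$. One calls $\cA$ a member of a \emph{Howe pair} if it equals its double commutant. Every commutant has this property.

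Let $G$ be a classical group with Lie algebra $\fg$ and standard module $W$, and put $V=W^{\oplus m}$. The main theorem of Linshaw, Schwarz and Song \cite{LSS2} has two assertions. The fields attached to Weyl's basic invariants form a minimal strong generating set of $\cV^{\fg[t]}$, and all normally ordered relations among them are consequences of the classical relations. It covers the following cases.
\begin{enumerate}
\item $\cV$ is the $\beta\gamma$-system $\cS(V)$ and $G=\SL_n$, with $m\le n$ or $n=2$.
\item $\cV=\cS(V)$ and $G=\SO_n$, with $2m<n$.
\item $\cV=\cS(V)$ and $G=\Sp_{2n}$, with $m\le n+1$.
\item $\cV$ is a $bc$-system or $bc\beta\gamma$-system on any number of copies of $W$, and $G=\SL_2$.
\end{enumerate}
From these they obtain the commutant for $\GL_n$ when $m<n$, and three families of Howe pairs. We prove all of this in Sections \ref{sec:sl}--\ref{sec:bc}.

Passing to symbols, as in \cite{LL}, reduces the theorem to the first and second fundamental theorems of invariant theory on arc spaces, and this is where the difficulty lies. In \cite{LSS2} these are quoted from \cite{LSS1}, where they are proved using Luna's slice theorem and, for $\SL_2$, standard monomials. Linshaw and Song later treated any number of copies of $W$ for $\GL_n$, $\Sp_{2n}$ and $\SL_n$, in any characteristic, by constructing standard monomial bases \cite{LS1,LS2,LS3}. They drew the consequences for commutants in \cite{LS4}. Our argument also allows any number of copies for $\SL_n$ and $\Sp_{2n}$, but it is the proof, and not this wider range, that is new here.

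The idea is as follows. A multilinear invariant of $d$ arcs is a family of functionals on $\C[z_1,\dots,z_d]$, indexed by words in the weights of $W$ and $W^*$. The functional attached to the leading word kills an explicit ideal. This ideal is radical, and its zero set is a union of diagonals. Each diagonal carries a product of classical invariants with the same leading word, so the leading term can be cancelled. The same cancellation finds the relations for $\Sp_{2n}$. Odd variables need no separate treatment, because the argument is multilinear. From invariant theory and representation theory we use only Weyl's theorems and the Pieri rule. The orthogonal case and the single relation for $\SL_n$ with $m=n$ have short direct proofs.

Several ingredients are borrowed. The use of polynomials in $z_1,\dots,z_d$ goes back to Feigin and Stoyanovsky \cite{FS}, and is applied to arc rings in \cite{Ma,DFMM}. Lemma \ref{lem:leading} is a form of the fact, due to Garland \cite{Ga} and Chari and Pressley \cite{CP}, that the Cartan currents act on an integrable highest weight vector through Drinfeld polynomials. A related filtration of tensor powers of $W[t]$ in type $A$ is obtained from highest weight categories in \cite{FKM}. For $\SO_n$ we use the codimension two argument of \cite{LSS1} (see also \cite{E} and the appendix of \cite{Mu}), with Gram--Schmidt in place of the slice theorem.

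We do not revisit the supplementary statements of \cite{LSS2} on Zhu algebras, on cases where the classical generators do not suffice, or on the double commutant of $\fsl_n$ for $m<n$. For the last of these see \cite{LS4}.

\section{Vertex algebras}

We refer to \cite{K} for generalities. A set of fields \emph{strongly generates} a vertex algebra if the normally ordered monomials in these fields and their derivatives span it. We write $V_k(\fg)$ for the universal affine vertex algebra, with the level measured against the trace form of the standard module.

Let $L=L_0\oplus L_1$ be a finite-dimensional superspace with a nondegenerate even form, skew on $L_0$ and symmetric on $L_1$. The free field algebra $\cF=\cF(L)$ is freely generated by fields $\phi^x$, linear in $x\in L$, with
$$\phi^x(z)\phi^y(w)\sim\langle x,y\rangle(z-w)^{-1}.$$
We grade it by giving each $\phi^x$ weight $\frac12$. If $L_0=V\oplus V^*$ and $L_1=V'\oplus V'^*$, then $\cF$ is the tensor product of the $\beta\gamma$-system $\cS(V)$ and the $bc$-system $\cE(V')$. An action of $\fg$ on $L$ preserving the parity and the form gives quadratic currents $\theta^\xi$, $\xi\in\fg$, whose modes satisfy
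\begin{equation}\label{eq:modes}
[\theta^\xi(r),\phi^x(s)]=\phi^{\xi x}(r+s).
\end{equation}
The commutant $\cF^{\fg[t]}$ is the joint kernel of the $\theta^\xi(r)$ with $r\ge0$.

Let $G$ be $\SL_n$ ($n\ge2$), $\SO_n$ ($n\ge3$) or $\Sp_{2n}$ ($n\ge1$), and let $L$ be a sum of even and odd copies of $W$ and $W^*$. For $\SL_n$ we assume that the form pairs copies of $W$ only with copies of $W^*$. For the other groups we identify $W^*$ with $W$. The fields $\phi^x$ are then the coordinates of vectors $v_1,\dots,v_N$, where $v_a$ has values in $W$ or $W^*$ and has a parity $|a|$. The \emph{basic fields} are the invariant pairings and, for $\SL_n$, the determinants of $n$ vectors of the same kind:
$$Q_{ab}=\no{\langle v_a,v_b\rangle},\qquad D_J=\no{\det(v_{j_1},\dots,v_{j_n})}.$$
Permuting the labels changes only the sign. We keep one nonzero field for each multiset of labels, so the basic fields are linearly independent.

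\begin{lemma}\label{lem:basic}
The basic fields lie in $\cF^{\fg[t]}$, and none of them is a normally ordered polynomial in the others and their derivatives.
\end{lemma}

\begin{proof}
They are killed by $\theta^\xi(0)$, since they come from invariant tensors. The factors of $D_J$ have no contractions with each other, so \eqref{eq:modes} gives $\theta^\xi(r)D_J=0$ for $r\ge1$. By weight, $\theta^\xi(r)Q_{ab}$ is zero for $r\ge2$ and a scalar for $r=1$. This scalar vanishes because $\fg=[\fg,\fg]$ and $\theta^{[\xi,\eta]}(1)=[\theta^\xi(0),\theta^\eta(1)]$.

A nonconstant monomial in the basic fields and their derivatives, other than a basic field itself, has weight at least $2$, while $Q_{ab}$ has weight $1$. For $\SL_n$, give $v_a$ charge $1$ or $-1$ according to its kind. Such a monomial of charge $\pm n$ has weight greater than $n/2$, while $D_J$ has charge $\pm n$ and weight $n/2$. The second claim now follows from linear independence.
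\end{proof}

\section{Graded and filtered structures}

Filter $\cF$ by the length of normally ordered monomials in the $\phi^x$ and their derivatives. The associated graded algebra $\cO$ is the free supercommutative algebra on the coordinates of the symbols $v_{a,k}$ of $\partial^kv_a/k!$. Thus $\cO$ is the ring of functions of $N$ arcs
$$v_a(t)=\sum_{k\ge0}v_{a,k}t^k.$$
By \eqref{eq:modes}, $\theta^\xi(r)$ induces the natural action of $\xi t^r$ on this ring. If $p$ is a polynomial in the $v_{a,0}$, then $\partial^kp/k!$ is the coefficient of $t^k$ in $p(v_1(t),\dots,v_N(t))$. We call the symbols of the basic fields the \emph{basic invariants}, and write $q_{ab}$ for the symbol of $Q_{ab}$.

A normally ordered polynomial in the basic fields and their derivatives has a \emph{formal degree}, in which $Q_{ab}$ counts $2$ and $D_J$ counts $n$. It is a \emph{relation} if it vanishes in $\cF$. As in \cite{LSS2}, a relation is a \emph{consequence} of relations $R_j$ if it is a linear combination of expressions $\no{\alpha\,\partial^kR_j}$. Here Wick products may be reordered and rebracketed by the usual identities, using the operator products of the generators. The following reduction comes from \cite{LL,LSS2}.

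\begin{lemma}\label{lem:lift}
Suppose that the basic invariants generate $\cO^{\fg[t]}$ as a differential algebra. Then the basic fields form a minimal strong generating set of $\cF^{\fg[t]}$. If homogeneous polynomials $r_j$ generate the differential ideal of relations among the basic invariants, then each $r_j$ is the leading term of a relation $R_j$, and every relation is a consequence of the $R_j$.
\end{lemma}

\begin{proof}
The symbol of an element of $\cF^{\fg[t]}$ is invariant, so it is a differential polynomial in the basic invariants. Subtracting a normal ordering of this polynomial lowers the degree. By induction, an element of degree at most $d$ is a normally ordered polynomial of formal degree at most $d$. Minimality is Lemma \ref{lem:basic}.

Applied to a normal ordering of $r_j$, this produces $R_j$. Applied to the operator products of the basic fields, it shows that reordering and rebracketing introduce only terms of smaller formal degree. The leading term of any relation has the form $\sum\alpha_{jk}\partial^kr_j$. Subtract $\sum\no{\alpha_{jk}\partial^kR_j}$ and use induction on the formal degree.
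\end{proof}

\section{Arc spaces}\label{sec:arc}

In this section $G$ is $\SL_n$ or $\Sp_{2n}$. Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots and $\varpi_1,\dots,\varpi_\ell$ the fundamental weights, and put $\varpi_0=0$. The weights of $W$ are $\epsilon_1>\dots>\epsilon_n$ for $\SL_n$, and $\epsilon_1>\dots>\epsilon_n>-\epsilon_n>\dots>-\epsilon_1$ for $\Sp_{2n}$. Thus $W$ and $W^*$ have bases of weight vectors $e_\nu$ whose weights are distinct and totally ordered by dominance. Moreover,
\begin{equation}\label{eq:weights}
\text{every weight of $W$ or $W^*$ equals $\varpi_i-\varpi_{i'}$ for some $i\ne i'$ in $\{0,\dots,\ell\}$.}
\end{equation}
We use three classical facts \cite{We,DCP,GW}.
\begin{enumerate}
\item[(C1)] Every $G$-invariant multilinear form on copies of $W$ and $W^*$ is a linear combination of products of pairings and, for $\SL_n$, determinants.
\item[(C2)] The relations among the pairings $\langle v_a,v_b\rangle$ of vectors in the standard $\Sp_{2n}$-module are generated by the Pfaffians of size $2n+2$.
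\item[(C3)] The tensor product of $U=W$ or $W^*$ with the simple module of highest weight $\lambda$ is the sum of the simple modules of highest weight $\lambda+\nu$, where $\nu$ runs over the weights of $U$ for which $\lambda+\nu$ is dominant.
\end{enumerate}

\subsection{Multilinear invariants}
Let each of $U_1,\dots,U_d$ be $W$ or $W^*$, and write $\C[z]=\C[z_1,\dots,z_d]$. On
$$T=U_1[t]\otimes\dots\otimes U_d[t]=U_1\otimes\dots\otimes U_d\otimes\C[z]$$
the element $\xi t^r$ acts as $\sum_jz_j^r\xi_j$, where $\xi_j$ is $\xi$ acting on $U_j$. A \emph{form} is a linear functional on $T$ that vanishes in large degree. It is \emph{invariant} if it kills $\fg[t]T$.

A \emph{word} is a sequence $\mu=(\mu_1,\dots,\mu_d)$ in which $\mu_j$ is a weight of $U_j$. Put $e_\mu=e_{\mu_1}\otimes\dots\otimes e_{\mu_d}$, and for a form $f$ and $g\in\C[z]$ put $f_\mu(g)=f(ge_\mu)$. We order words by comparing them at the \emph{last} position where they differ. The \emph{leading word} of $f\neq0$ is the smallest $\mu$ with $f_\mu\ne0$. A word is \emph{admissible} if all its partial sums $\mu_1+\dots+\mu_p$ are dominant and its total sum is zero.

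Given $\mu$, expand the rational functions
$$P_{i,p}(x)=\prod_{j\le p}(x-z_j)^{\langle\mu_j,\alpha_i^\vee\rangle},\qquad 1\le i\le\ell,\quad 0\le p\le d,$$
as Laurent series in $x^{-1}$. Let $I_\mu\subset\C[z]$ be the ideal generated by the coefficients of all negative powers of $x$. In other words, $I_\mu$ expresses that every $P_{i,p}$ is a polynomial. For example, for $\SL_2$ and $\mu=(+,+,-,-)$ it expresses that $(x-z_1)(x-z_2)=(x-z_3)(x-z_4)$, and its zero set is a union of two planes.

\begin{lemma}\label{lem:leading}
If $\mu$ is the leading word of an invariant form $f$, then $\mu$ is admissible and $f_\mu(I_\mu)=0$.
\end{lemma}

\begin{proof}
Invariance under the Cartan subalgebra gives $\sum\mu_j=0$. Fix $i$ and $p$, let $E,F$ be the Chevalley generators for $\alpha_i$, and put $\lambda=\mu_1+\dots+\mu_p$ and $r=\langle\lambda,\alpha_i^\vee\rangle$. On $T'=U_1\otimes\dots\otimes U_p\otimes\C[z]$ consider the functional
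$$\varphi(y)=f(y\otimes e_{\mu_{p+1}}\otimes\dots\otimes e_{\mu_d}).$$
It is nonzero and vanishes on all weights other than $\lambda$. It also kills $(Ft^k)T'$ for every $k$. Indeed, invariance moves $Ft^k$ to the last $d-p$ factors, where it produces only words smaller than $\mu$. So $\varphi$ is a lowest weight vector of weight $-r$ in a locally finite $\fsl_2$-module. Hence $r\ge0$ and $\varphi\circ E^{r+1}=0$. In particular $\mu$ is admissible.

Through this copy of $\SL_2$, a matrix $A(t)\in\SL_2(\C[t][[u]])$ acts on $T'[[u]]$ as $A(z_1)\otimes\dots\otimes A(z_p)$. With $h=1-ut$ we have
$$\begin{pmatrix}1&u\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-t&1\end{pmatrix}
=\begin{pmatrix}1&0\\-t/h&1\end{pmatrix}\begin{pmatrix}h&0\\0&1/h\end{pmatrix}\begin{pmatrix}1&u/h\\0&1\end{pmatrix}.$$
Apply both sides to $g\,e_{\mu_1}\otimes\dots\otimes e_{\mu_p}$, where $g\in\C[z]$, and then apply $\varphi$. The left side gives a polynomial in $u$ of degree at most $r$. On the right, the first matrix leaves $\varphi$ unchanged, and the third adds only vectors of higher weight, which $\varphi$ kills. So the right side gives
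$$f_\mu\Big(g\prod_{j\le p}(1-uz_j)^{\langle\mu_j,\alpha_i^\vee\rangle}\Big)=u^rf_\mu\big(g\,P_{i,p}(1/u)\big).$$
The vanishing of the coefficients of $u^k$ for $k>r$ is the assertion.
\end{proof}

\begin{lemma}\label{lem:radical}
For every admissible word $\mu$, the ideal $I_\mu$ is radical.
\end{lemma}

\begin{proof}
Let $R_p$ be the quotient of $\C[z_1,\dots,z_p]$ by the conditions that $P_{i,j}$ is a polynomial for all $i$ and all $j\le p$. Then $R_0=\C$, $R_d=\C[z]/I_\mu$, and each $P_{i,p}$ is a monic polynomial over $R_p$. We show by induction that $R_p$ embeds in a finite product of fields $K$, over each of which $\Pi_p=\prod_iP_{i,p}$ has no multiple roots. This is clear for $p=0$.

Write $\mu_p=\varpi_i-\varpi_{i'}$, as in \eqref{eq:weights}. In passing from $p-1$ to $p$, we multiply $P_{i,p-1}$ by $x-z_p$ if $i\ne0$, divide $P_{i',p-1}$ by $x-z_p$ if $i'\ne0$, and change nothing else.

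If $i'=0$, then $R_p=R_{p-1}[z_p]$ and $\Pi_p=(x-z_p)\Pi_{p-1}$. It suffices to replace each $K$ by the rational function field $K(z_p)$.

If $i'\ne0$, then $R_p=R_{p-1}[z_p]/(P_{i',p-1}(z_p))$. This is free over $R_{p-1}$, so it embeds in the product of the rings $K[z_p]/(P_{i',p-1}(z_p))$. Each of these is a product of fields, because $P_{i',p-1}$ has no multiple roots. Finally, $\Pi_p$ divides $\Pi_{p-1}$.
\end{proof}

\begin{lemma}\label{lem:classical}
A $G$-invariant functional on $U_1\otimes\dots\otimes U_d$ is determined by its values on the $e_\nu$ with $\nu$ admissible, and these values are arbitrary. The invariant $\kappa_\mu$ that equals $1$ on an admissible word $\mu$, and $0$ on the other admissible words, vanishes on every word smaller than $\mu$.
\end{lemma}

\begin{proof}
Such a functional $\kappa$ gives an invariant form $ge_\nu\mapsto g(0)\kappa(e_\nu)$. If $\kappa\ne0$, its leading word is admissible by Lemma \ref{lem:leading}. So restriction to the admissible words is injective. It is bijective because, by (C3), the number of admissible words is the dimension of the space of invariants. The leading word of $\kappa_\mu$ is admissible, so it must be $\mu$.
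\end{proof}

Let $\pi$ be a partition of $\{1,\dots,d\}$. For each block $B$, choose a $G$-invariant functional $\kappa_B$ on $\bigotimes_{j\in B}U_j$ and an integer $k_B\ge0$. These data define an invariant form
\begin{equation}\label{eq:elementary}
w_1(t)\otimes\dots\otimes w_d(t)\ \longmapsto\ \prod_{B\in\pi}\Big(\text{coefficient of $t^{k_B}$ in }\kappa_B\big(w_j(t):j\in B\big)\Big),
\end{equation}
which we call \emph{elementary}. Let $g|_\pi$ be obtained from $g\in\C[z]$ by setting $z_j=y_B$ for $j\in B$. The value of \eqref{eq:elementary} on $ge_\nu$ is $\prod_B\kappa_B(e_{\nu|B})$ times the coefficient of $\prod_By_B^{k_B}$ in $g|_\pi$.

\begin{thm}\label{thm:multilinear}
\begin{enumerate}
\item Every invariant form $f$ is a linear combination of elementary forms.
\item Let $G=\Sp_{2n}$, and let $W_0\subset W$ be the span of the vectors of weights $\pm\epsilon_1,\dots,\pm\epsilon_s$. If $f$ vanishes on $W_0[t]^{\otimes d}$, then $f$ is a linear combination of elementary forms in each of which some $\kappa_B$ vanishes on $W_0^{\otimes B}$.
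\end{enumerate}
\end{thm}

\begin{proof}
Let $\mu$ be the leading word of $f$. Call a partition $\pi$ \emph{good} if the subword $\mu|B$ is admissible for every block $B$. Let $(c_1,\dots,c_d)$ be a zero of $I_\mu$, and partition $\{1,\dots,d\}$ according to the value of $c_j$. At this point no $P_{i,p}$ has a pole, which says that all partial sums of each $\mu|B$ are dominant. The total sums of the $\mu|B$ are then dominant weights adding up to zero, so each is zero. Thus the partition is good.

It follows that if $g|_\pi=0$ for all good $\pi$, then $g$ vanishes on the zero set of $I_\mu$. By Lemma \ref{lem:radical} and the Nullstellensatz $g\in I_\mu$, so $f_\mu(g)=0$ by Lemma \ref{lem:leading}. Hence $f_\mu$ factors through the graded map $g\mapsto(g|_\pi)_{\pi\text{ good}}$. Since $f_\mu$ vanishes in large degree, it is a finite linear combination of the functionals
$$g\longmapsto\text{coefficient of $\textstyle\prod_By_B^{k_B}$ in }g|_\pi,\qquad\pi\text{ good}.$$
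Let $f'$ be the same combination of the elementary forms \eqref{eq:elementary} with $\kappa_B=\kappa_{\mu|B}$. Then $f'_\mu=f_\mu$. If $\nu<\mu$, then $\nu|B<\mu|B$ for the block $B$ containing the last position where $\nu$ and $\mu$ differ, so $f'_\nu=0$ by Lemma \ref{lem:classical}. Therefore $f-f'$ is zero or has a larger leading word. There are finitely many words, and (1) follows.

In (2), some letter of $\mu$ is not a weight of $W_0$. Let $B$ be the block containing it. The admissible words for $\Sp_{2s}$ are admissible for $\Sp_{2n}$ and differ from $\mu|B$, so $\kappa_{\mu|B}$ vanishes on them. By Lemma \ref{lem:classical} for $\Sp_{2s}$, it vanishes on $W_0^{\otimes B}$. So $f'$ has the required shape, $f-f'$ again vanishes on $W_0[t]^{\otimes d}$, and the same induction applies.
\end{proof}

\subsection{The fundamental theorems}
Given labels $a_1\le\dots\le a_d$, the substitution $f\mapsto f(v_{a_1}(t),\dots,v_{a_d}(t))$ maps forms to the corresponding multihomogeneous component of $\cO$, and it commutes with $\fg[t]$. It is bijective on the forms that are symmetric in arguments with the same even label and skew in arguments with the same odd label. We call the inverse map \emph{polarization}. For $\Sp_{2n}$, a \emph{Pfaffian relation} is obtained by substituting $2n+2$ of the $v_a$, with repetitions allowed, into the multilinear Pfaffian of size $2n+2$, and writing the result in terms of the $q_{ab}$ by the rule of signs.

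\begin{thm}\label{thm:arc}
For $G=\SL_n$ or $\Sp_{2n}$, and any number of even and odd arcs, the basic invariants generate $\cO^{\fg[t]}$ as a differential algebra. For $\Sp_{2n}$, the Pfaffian relations generate the differential ideal of relations.
\end{thm}

\begin{proof}
The polarization of a multihomogeneous invariant is a combination of elementary forms. Substitution turns an elementary form into a product of Taylor coefficients of classical invariants, up to sign. So the first claim follows from (C1).

For the second, let $\cP$ be the free supercommutative differential algebra on symbols $q_{ab}=-(-1)^{|a||b|}q_{ba}$ of parity $|a|+|b|$. Let $p\in\cP$ be a multihomogeneous relation of degree $k$ in these symbols. Embed $W$ in the standard module $W'$ of $\Sp_{2n'}$, where $n'\ge\max(k,n)$, and let $\cO'$ be the ring of functions of $N$ arcs in $W'$.

The map $\cP\to\cO'$ is injective in degree $k$. To see this, write the pairing on $W'$ as a sum over $n'$ hyperbolic planes, and keep only the terms of degree two in each of the first $k$ planes. This sends an element of degree $k$ to its associated $k$-linear expression, evaluated on the pairings in these $k$ planes. No information is lost, since the Taylor coefficients of the pairings in one plane are linearly independent and different planes involve different variables.

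The image of $p$ in $\cO'$ is invariant and vanishes on arcs in $W$, and the same holds for its polarization. By Theorem \ref{thm:multilinear}(2), (C1) and (C2), it is also the image of an element of degree $k$ in the differential ideal generated by the Pfaffian relations. By injectivity, this element is $p$.
\end{proof}

Lemma \ref{lem:lift} now gives the following.

\begin{cor}\label{cor:main}
For $G=\SL_n$ or $\Sp_{2n}$, the basic fields form a minimal strong generating set of $\cF^{\fg[t]}$. For $\Sp_{2n}$, every relation is a consequence of relations whose leading terms are the Pfaffian relations.
\end{cor}

\section{The cases $G=\SL_n$ and $G=\GL_n$}\label{sec:sl}

Let $n\ge2$ and $V=(\C^n)^{\oplus m}$. The generators of $\cS(V)$ form $m$ vectors $v_a$ with values in $W$ and $m$ vectors $v'_a$ with values in $W^*$. Their pairings $Q_{ab}=\no{\langle v_a,v'_b\rangle}$ generate the image $\Theta'$ of $V_{-n}(\fgl_m)$. Write $D_J$ and $D'_J$ for the two kinds of determinants, and $\Theta$ and $\bar\Theta$ for the subalgebras generated by the currents of $\fgl_n$ and $\fsl_n$.

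\begin{thm}\label{thm:sl}
For all $m$, the fields $Q_{ab}$, $D_J$, $D'_J$ form a minimal strong generating set of $\cS(V)^{\fsl_n[t]}$.
\begin{enumerate}
\item If $m<n$, then $\cS(V)^{\fsl_n[t]}=\Theta'\cong V_{-n}(\fgl_m)$.
\item If $m=n$, every relation is a consequence of a single one, with leading term $DD'-\det(Q_{ab})$.
\item If $n=2$, every relation is a consequence of relations whose leading terms are the Pl\"ucker relations.
\end{enumerate}
\end{thm}

\begin{proof}
The first claim is Corollary \ref{cor:main}, and so is (3), since $\SL_2=\Sp_2$. If $m<n$ there are no determinants. Taking $v_a(t)=e_a$, we can choose the $v'_b(t)$ so that the matrix $q(t)=(q_{ab}(t))$ is arbitrary. So its Taylor coefficients are algebraically independent, which gives (1).

For (2), let $\delta(t),\delta'(t)$ be the two determinants. Work in the polynomial ring on the Taylor coefficients of $q,\delta,\delta'$ of order at most $M$, graded by formal degree. Let $F_k$ be the coefficient of $t^k$ in $\delta\delta'-\det q$. By Lemma \ref{lem:lift}, we must show that every relation $p$ in this ring lies in the ideal $I=(F_0,\dots,F_M)$.

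We claim that $F_0,\dots,F_M,\delta_0$ is a regular sequence. These polynomials are homogeneous, so it is enough to find a linear subspace of dimension $M+2$ on which their only common zero is the origin. Take $\delta'=0$ and $\delta=\delta_0$. Put $t=s^n$, and let $q(t)$ be the matrix of multiplication by $x=x_0+x_1s+\dots+x_Ms^M$ on the $\C[t]$-module $\C[s]$, in the basis $1,s,\dots,s^{n-1}$. If $x$ has order $k$ in $s$, it is $s^k$ times a unit of $\C[[s]]$. Then $\det q(t)$ has order $k$ in $t$, so $F_k\ne0$. This proves the claim, and so $\delta_0$ is not a zero divisor modulo $I$.

Using $F_k$ to eliminate $\delta_0\delta'_k$, we get $\delta_0^jp\equiv p_1$ modulo $I$ for some $j$, where $p_1$ is a relation involving only $q$ and $\delta$. But $q(t)$ and $\delta(t)$ can be prescribed freely when $\delta_0\ne0$: take $v_1=\delta(t)e_1$ and $v_a=e_a$ for $a>1$, and solve for the $v'_b$. Hence $p_1=0$ and $p\in I$.
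\end{proof}

\begin{cor}\label{cor:gl}
If $m<n$, then $\cS(V)^{\fgl_n[t]}$ is the subalgebra $V_{-n}(\fsl_m)$ of $\Theta'$ (which is $\C$ for $m=1$), and $\Theta$ is not a member of a Howe pair. If $m>n$, then $\Theta$ and $\bar\Theta$ are members of Howe pairs.
\end{cor}

\begin{proof}
The centers of $\fgl_n$ and $\fgl_m$ give the same Heisenberg algebra $\cH$. For $m<n$ we get
$$\cS(V)^{\fgl_n[t]}=\Com\big(\cH,V_{-n}(\fsl_m)\otimes\cH\big)=V_{-n}(\fsl_m).$$
Its commutant contains $m\times m$ determinants. These have nonzero charge, so they do not lie in $\Theta$. For $m>n$, exchanging $m$ and $n$ shows that $\Theta=\cS(V)^{\fsl_m[t]}$ and $\bar\Theta=\cS(V)^{\fgl_m[t]}$ are commutants.
\end{proof}

\section{The case $G=\SO_n$}

Let $n\ge3$ and $V=(\C^n)^{\oplus m}$, so that $L=\C^n\otimes\C^{2m}$ carries commuting actions of $\fso_n$ and $\fsp_{2m}$. The pairings for either Lie algebra span the currents of the other. Let $\Theta$ and $\Theta'$ be generated by the currents of $\fso_n$ and $\fsp_{2m}$, respectively.

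\begin{thm}\label{thm:so}
If $2m<n$, then $\cS(V)^{\fso_n[t]}=\Theta'\cong V_{-n/2}(\fsp_{2m})$. For all $m$ we have $\cS(V)^{\fsp_{2m}[t]}=\Theta$, so $\Theta$ is a member of a Howe pair.
\end{thm}

\begin{proof}
The second claim is Corollary \ref{cor:main} for $\Sp_{2m}$. For the first, put $N=2m$. By Lemma \ref{lem:lift}, we must show that $\cO^{\fso_n[t]}$ is the polynomial ring on the Taylor coefficients of the $q_{ab}(t)$, $a\le b$. An invariant $f$ is a polynomial function on the $n\times N$ matrices $A$ over $R=\C[t]/(t^{M+1})$ for some $M$, and it is fixed by the connected group $\SO_n(R)$. Consider the map $\Gamma(A)=A^TA$ to the affine space of symmetric $N\times N$ matrices $S$ over $R$.

Every unit of $R$ is a square. So if $S(0)$ has rank at least $N-1$, Gram--Schmidt gives $S=h^T\mathrm{diag}(1,\dots,1,c)\,h$ with $h\in\GL_N(R)$. Since $n>N$ and $c=\big(\frac{1+c}2\big)^2-\big(\frac{1-c}2\big)^2$ is a sum of two squares, $S$ is in the image of $\Gamma$. Thus the image contains the complement of a closed set of codimension at least two. In particular, the Taylor coefficients of the $q_{ab}$ are algebraically independent.

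If $S(0)$ is invertible, we may write $S=h^Th$. For $A\in\Gamma^{-1}(S)$, the columns of $Ah^{-1}$ are orthonormal. As $N<n$, they extend to an orthonormal basis of $R^n$ with determinant $1$. So $\Gamma^{-1}(S)$ is a single orbit, and $f$ is constant on the general fiber of $\Gamma$. Hence $f\cdot(b\circ\Gamma)=a\circ\Gamma$ for some coprime polynomials $a,b$. If $b$ were not constant, the image of $\Gamma$ would contain a point where $b=0$ and $a\ne0$, which is impossible. So $f$ is a polynomial in $\Gamma$.
\end{proof}

\section{The case $G=\Sp_{2n}$}

Let $V=(\C^{2n})^{\oplus m}$, so that $L=\C^{2m}\otimes\C^{2n}$. Let $\Theta$ be generated by the currents of $\fsp_{2n}$. The $Q_{ab}$ with $1\le a<b\le2m$ generate the image $\Theta'$ of $V_{-n}(\fso_{2m})$, which is a Heisenberg algebra when $m=1$.

\begin{thm}\label{thm:sp}
For all $m$ we have $\cS(V)^{\fsp_{2n}[t]}=\Theta'$. If $m\le n$, then $\Theta'\cong V_{-n}(\fso_{2m})$. If $m=n+1$, every relation is a consequence of a single one, with leading term the Pfaffian of $(Q_{ab})$. If $m>n$, then $\cS(V)^{\fso_{2m}[t]}=\Theta$, so $\Theta$ and $\Theta'$ form a Howe pair.
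\end{thm}

\begin{proof}
Apply Corollary \ref{cor:main}. A Pfaffian with a repeated even label is zero, so there is no Pfaffian relation for $m\le n$, and exactly one for $m=n+1$. The last claim is Theorem \ref{thm:so} for $\SO_{2m}$.
\end{proof}

\section{Commutants inside $bc$-systems and $bc\beta\gamma$-systems}\label{sec:bc}

Let $G=\SL_2$, $V=(\C^2)^{\oplus s}$ and $V'=(\C^2)^{\oplus r}$, with $r,s\ge0$. The generators of $\cS(V)\otimes\cE(V')$ form even vectors $\beta_i,\gamma_i$ ($1\le i\le s$) and odd vectors $b_k,c_k$ ($1\le k\le r$).

\begin{thm}\label{thm:bc}
The commutant $(\cS(V)\otimes\cE(V'))^{\fsl_2[t]}$ has a minimal strong generating set consisting of the normally ordered pairings
$$\langle\beta_i,\gamma_j\rangle,\quad\langle\beta_i,c_k\rangle,\quad\langle b_k,\gamma_i\rangle,\quad\langle b_k,c_l\rangle,$$
which are the currents of $\fgl(r|s)$, together with the determinants
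$$\det(\beta_i,\beta_j),\ \det(\gamma_i,\gamma_j)\ \ (i<j),\qquad\det(b_k,b_l),\ \det(c_k,c_l)\ \ (k\le l),$$
$$\det(\beta_i,b_k),\ \det(\gamma_i,c_k).$$
Every relation is a consequence of relations whose leading terms are the Pl\"ucker relations
$$q_{ab}q_{cd}-(-1)^{|b||c|}q_{ac}q_{bd}+(-1)^{|d|(|b|+|c|)}q_{ad}q_{bc},$$
where $a,b,c,d$ run over the labels of all $2r+2s$ vectors. The case $s=0$ is that of the $bc$-system.
\end{thm}

\begin{proof}
Once $W^*$ is identified with $W$, the listed fields are the basic fields for $\Sp_2$ up to sign, and the Pl\"ucker relations are the Pfaffian relations of size $4$. So this is the case $G=\Sp_2$ of Corollary \ref{cor:main}.
\end{proof}

\end{document}
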